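\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
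\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Flags of sheaves and shuffle elements]{Flags of sheaves and shuffle elements: \\ a proof by rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Negu\c{t}'s theorem that the moduli spaces of flags of framed sheaves on $\BP^2$ act on equivariant $K$-theory by explicit elements of the shuffle algebra. Both sides obey the same two identities. These reduce the theorem to flags of length one, because a diagonal string of two or more boxes is never a skew Young diagram.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology of moduli spaces of sheaves on a surface is a module over the Heisenberg algebra. This was found by Nakajima \cite{Na} and Grojnowski \cite{G} in rank one, and by Baranovsky \cite{Ba} in higher rank. For framed sheaves of rank $r$ on $\BP^2$, the counterpart in equivariant $K$-theory is the action of the double shuffle algebra, due to Feigin--Tsymbaliuk \cite{FT} and Schiffmann--Vasserot \cite{SV}. There the generators act by correspondences which modify a sheaf in length one.

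Negu\c{t} \cite{N1} gave a geometric meaning to many more elements of this algebra, among them the deformed Heisenberg generators. He used the spaces of flags:
\begin{equation}
\label{eqn:flag}
\CF_0 \supset \CF_1 \supset \dots \supset \CF_k
\end{equation}
in which every $\CF_{i-1}/\CF_i$ is the skyscraper sheaf at the origin. These quotients give $k$ line bundles, and any Laurent polynomial $m$ in them defines a raising operator $x_m^+$ and a lowering operator $x_m^-$ on $K$-theory. The main theorem of \cite{N1} identifies these operators, up to a reversal of the variables and a twist, with the shuffle elements:
\begin{equation}
\label{eqn:X}
X_m = \Sym \left[ \frac{m(z_1,\dots,z_k)}{\prod_{i=1}^{k-1} \left(1 - \frac{q z_{i+1}}{z_i}\right)} \prod_{1 \leq i<j \leq k} \omega\left(\frac{z_i}{z_j}\right) \right]
\end{equation}
The notation is recalled in Section \ref{sec:shuf}, and the precise statement is Theorem \ref{thm:main}.

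The proof in \cite{N1} evaluates both operators on tautological classes, as $k$-fold integrals over nested contours. On the shuffle side, this rests on a normal ordered integral formula for the action of an arbitrary element. We will prove the theorem, for all $r$, $k$, $m$ and both signs, without evaluating either operator when $k \geq 2$. Take a matrix coefficient of their difference between two torus fixed points, and regard it as a linear function of $m$. Then:

\begin{itemize}
\item It vanishes on multiples of $1 - qz_i/z_{i+1}$, by induction on $k$. Indeed, this factor breaks each of the two operators into a product of shorter ones.

\item It is supported where $z_1,\dots,z_k$ are the weights of the boxes of a skew Young diagram. This follows by commuting with tautological classes.

\item It is therefore zero, because $z,qz,\dots,q^{k-1}z$ are never the weights of a skew Young diagram.
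\end{itemize}

The identities behind the first two steps are known, and we include their proofs. The factorization of flag operators by excess intersection is due to Negu\c{t} (\cite[Proposition 3.9]{N4}, for projective surfaces). Gorsky and Negu\c{t} \cite{GN} combine it with a formula for commutators to present the positive half of the elliptic Hall algebra. The use of tautological classes to separate fixed points goes back to \cite{FT} and \cite{SV}. What we have not seen elsewhere is the third step, which shows that these two identities suffice.

Several other routes lead to results of the same kind. One can prove the commutator formula geometrically, using moduli spaces of quadruples of sheaves \cite{N4}. One can push forward from the flag commuting stack, and embed the $K$-theoretic Hall algebra in the shuffle algebra \cite{GN}. One can evaluate shuffle elements at skew diagrams, using the wheel conditions to deal with their poles (see \cite{N3} for this in cohomology). In rank one, there is also an approach through the Dyck path algebra \cite{CGM}. We need none of these tools. The paper is arranged as follows:

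\begin{itemize}
\item In Section \ref{sec:geom} we fix notation, write down the two identities, and state the rigidity property of their solutions.

\item In Section \ref{sec:flags} we construct the operators $x_m^\pm$ and check the identities for them.

\item In Section \ref{sec:shuf} we check the identities for shuffle elements and deduce the theorem.

\item In Section \ref{sec:fixed} we prove rigidity.
\end{itemize}

\section{The Moduli Space of Framed Sheaves}
\label{sec:geom}

\subsection{}
Fix $r \geq 1$. Let $\CM_n$ be the moduli space of torsion free sheaves on $\BP^2$ of rank $r$ and instanton number $n$, trivialized along the line at infinity. It is a smooth quasiprojective variety of dimension $2rn$, with an action of the torus $T = (\BC^*)^2 \times (\BC^*)^r$. We write $q_1,q_2,t_1,\dots,t_r$ for the basic characters of $T$, and $q = q_1q_2$.

We will work with the ADHM description (see \cite[Chapter 2]{Na}). It says that $\CM_n$ classifies vector bundles $\CT_n$ of rank $n$, together with maps:
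$$
X : q_1\CT_n \to \CT_n, \qquad Y : q_2\CT_n \to \CT_n, \qquad A : \CO^r \to \CT_n, \qquad B : q\CT_n \to \CO^r
$$
such that $[X,Y]+AB = 0$, and which are \textbf{stable}: each fiber of $\CT_n$ is generated from the image of $A$ by $X$ and $Y$. The characters record the equivariant structure, and $\CO^r$ has character $t_1^{-1}+\dots+t_r^{-1}$.

\subsection{}
Put $\CN_n = q_2\CT_n \oplus q_1\CT_n \oplus \CO^r$. By stability, the map:
$$
\Psi_n : \CN_n \to \CT_n, \qquad (v_1,v_2,w) \mapsto Xv_2 - Yv_1 + Aw
$$
is onto, so its kernel $\CV_n$ is a vector bundle of rank $n+r$. The ADHM equation says that $v \mapsto (Xv,Yv,Bv)$ takes values in this kernel. The resulting map:
$$
\Phi_n : q\CT_n \to \CV_n
$$
is the two-step form of the \textbf{universal complex} $\CW$ of \cite{N1}.

\subsection{}
Let $\BF = \BC(q_1,q_2,t_1,\dots,t_r)$, and consider the localized $K$-theory:\footnote{The proof in \cite{N1} also takes place over $\BF$. Nothing is lost by localizing: $\CM_n$ is paved by $T$-invariant affine cells, so $K_T(\CM_n)$ is a free $K_T(\mathrm{pt})$-module.}
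$$
K = \bigoplus_{n \geq 0} K_n, \qquad K_n = K_T(\CM_n) \otimes_{K_T(\mathrm{pt})} \BF
$$
For $j \geq 1$, let $p_j^\pm \in \End(K)$ act on $K_n$ as multiplication by $\pm(\xi_1^{\pm j} + \dots + \xi_n^{\pm j})$, where $[\CT_n] = \xi_1 + \dots + \xi_n$ is the formal decomposition into Chern roots.

Write $R_k = \BF[z_1^{\pm 1},\dots,z_k^{\pm 1}]$. For $0<i<k$, $m' \in R_i$ and $m'' \in R_{k-i}$, set:
$$
m' \diamond m'' = \left(1 - \frac{qz_i}{z_{i+1}}\right) m'(z_1,\dots,z_i)\, m''(z_{i+1},\dots,z_k) \in R_k
$$
Fix a sign $\pm$, and consider a family of linear maps $R_k \to \End(K)$, $m \mapsto y_m$, one for each $k \geq 1$. We call the family \textbf{admissible} if, for all $j$, $m$, $m'$, $m''$:
\begin{align}
[p_j^\pm, y_m] &= y_{m \cdot (z_1^{\pm j} + \dots + z_k^{\pm j})} \label{eqn:A} \\
y_{m' \diamond m''} &= \begin{cases} y_{m''} \circ y_{m'} & \text{for the sign } + \\ y_{m'} \circ y_{m''} & \text{for the sign } - \end{cases} \label{eqn:B}
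\end{align}
Our argument turns on the following rigidity property. Its proof, in Subsection \ref{sub:proof}, does not depend on the two sections in between.

\begin{proposition}
\label{prop:rigid}
Two admissible families of the same sign which agree on $R_1$ are equal.
\end{proposition}

\section{The Flag Correspondences}
\label{sec:flags}

\subsection{}
In \cite{N1}, the spaces of flags are defined as DG-schemes, by towers of projectivizations. We first spell out this definition. Given a map of vector bundles $\phi : \CU \to \CV$ on a DG-scheme $S$, let:

\begin{itemize}
\item $\BP^+_S(\phi)$ be the zero locus of $\CL \hookrightarrow \CU \to \CV$ in the bundle of lines $\CL \subset \CU$;

\item $\BP^-_S(\phi)$ be the zero locus of $\CU \to \CV \twoheadrightarrow \CL$ in the bundle of quotient lines of $\CV$.
\end{itemize}

Zero loci are derived, that is, their structure sheaves are Koszul complexes. Fiber products and functors are derived as well, so base change and the projection formula hold for all the maps below \cite[Proposition 3.10]{BFN}. Push-forward along $\BP^\pm_S(\phi) \to S$ preserves perfect complexes, and hence acts on $K$-theory.

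\subsection{}
The \textbf{simple correspondence} $\fZ_{n,n+1}$ is the scheme of flags \eqref{eqn:flag} of length one. In ADHM terms, it classifies surjections $\CT_{n+1} \twoheadrightarrow \CT_n$, compatible with $X,Y,A,B$, whose kernel $\CL_{n+1}$ is killed by $X$, $Y$ and $B$. The following description is standard (compare \cite{EL}, where this kind of dimension count appears).

\begin{lemma}
\label{lem:simple}
We have $\fZ_{n,n+1} = \BP^+_{\CM_{n+1}}(\Phi_{n+1}) = \BP^-_{\CM_n}(\Phi_n)$, with tautological line $\CL_{n+1}$ in both cases.
\end{lemma}

\begin{proof}
Consider first the underlying schemes. The first equality is then the definition. For the second, note that on $\fZ_{n,n+1}$ the map $\Psi_{n+1}$ descends to a surjection $\CN_n \twoheadrightarrow \CT_{n+1}$ lifting $\Psi_n$. It restricts to a surjection $\CV_n \twoheadrightarrow \CL_{n+1}$, which kills the image of $\Phi_n$ by the ADHM equation.

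Conversely, given such a quotient of $\CV_n$ with kernel $\CH$, put $\CT_{n+1} = \CN_n/\CH$. The components of $\CN_n \to \CT_{n+1}$ define $-Y$, $X$ and $A$, while $B$ is pulled back from $\CT_n$. The ADHM equation holds because $\Phi_n$ lands in $\CH$. Stability holds because an $(X,Y)$-invariant subspace containing the image of $A$ maps onto $\CT_n$, and therefore contains the image of $\CN_n$.

It remains to see that both zero loci have the expected dimension, which is $2rn+r-1$. Over a point of $\CM_n$ where $\Ker \Phi_n$ has dimension $i$, the fibers of $\fZ_{n-1,n}$ and $\fZ_{n,n+1}$ are $\BP^{i-1}$ and $\BP^{i+r-1}$. Separating $i=0$ from $i>0$ gives:
$$
\dim \fZ_{n,n+1} \leq \max \left( 2rn+r-1, \ \dim \fZ_{n-1,n} + r \right)
$$
and we conclude by induction, starting from $\fZ_{0,1} = \BP^{r-1}$.
\end{proof}

\subsection{}
\label{sub:two}
On a simple correspondence, one of the equations for the next step of the flag holds automatically, and it is left out. Namely, $\Phi_n$ induces maps:
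\begin{align*}
\Phi_n^+ &: q\CT_n \to \Ker(\CV_n \twoheadrightarrow \CL_{n+1}) && \text{on } \fZ_{n,n+1} \\
\Phi_n^- &: q\CT_n/q\CL_n \to \CV_n && \text{on } \fZ_{n-1,n}
\end{align*}
These are the two-step forms of the complexes $q\widetilde{\CW}_1$ and $\widetilde{\CW}_2$ of \cite{N1}. Define:
$$
\fZ^+_{n-1,n+1} = \BP^+_{\fZ_{n,n+1}}(\Phi_n^+), \qquad \fZ^-_{n-1,n+1} = \BP^-_{\fZ_{n-1,n}}(\Phi_n^-)
$$
By Lemma \ref{lem:simple}, using $\Phi_n$ here in place of $\Phi_n^\pm$ would give $\fZ_{n-1,n} \times_{\CM_n} \fZ_{n,n+1}$. This fiber product is thus the zero locus of a section $\sigma$ of the bundle:
$$
\CE = \Hom(q\CL_n,\CV_n) \ \text{ for the sign } +, \qquad \CE = \Hom(q\CT_n,\CL_{n+1}) \ \text{ for the sign } -
$$
In both cases, $\fZ^\pm_{n-1,n+1}$ is the zero locus of the same $\sigma$, viewed as a section of:
\begin{equation}
\label{eqn:excess}
\CE' = \Ker \big( \CE \twoheadrightarrow \Hom(q\CL_n,\CL_{n+1}) \big)
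\end{equation}
So there is a natural map, which is the identity on underlying schemes:
\begin{equation}
\label{eqn:iota}
\iota : \fZ^\pm_{n-1,n+1} \to \fZ_{n-1,n} \times_{\CM_n} \fZ_{n,n+1}
\end{equation}

\subsection{}
Longer flags are obtained by iteration, starting from $\fZ^\pm_{n,n+1} = \fZ_{n,n+1}$:
$$
\fZ^+_{n-1,b} = \BP^+_{\fZ^+_{n,b}}(\Phi_n^+), \qquad \fZ^-_{a,n+1} = \BP^-_{\fZ^-_{a,n}}(\Phi_n^-)
$$
Each floor maps to a new simple correspondence by \eqref{eqn:iota}, and the next $\Phi^\pm$ is pulled back from there. Since projectivization commutes with base change, for $b \geq a+2$ this says:
\begin{equation}
\label{eqn:chain}
\fZ^\pm_{a,b} = \fZ^\pm_{a,a+2} \times_{\fZ_{a+1,a+2}} \fZ^\pm_{a+1,a+3} \times_{\fZ_{a+2,a+3}} \dots \times_{\fZ_{b-2,b-1}} \fZ^\pm_{b-2,b}
\end{equation}
The underlying scheme is that of flags \eqref{eqn:flag} of length $k = b-a$.\footnote{When that scheme has the expected dimension $(a+b)r-1$, it is equal to $\fZ^\pm_{a,b}$. We make no assumption on its dimension.} Let $\pi^-$ and $\pi^+$ be the projections to $\CM_a$ and $\CM_b$, and put $l_i = [\CL_{a+i}]$. For $m \in R_k$, the \textbf{flag operators} are defined on the spaces $\fZ^\pm_{a,a+k}$, for all $a \geq 0$, by:
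\begin{equation}
\label{eqn:x}
x_m^\pm : K_\bullet \to K_{\bullet \pm k}, \qquad x_m^\pm(c) = \pi^\pm_* \big( m(l_1,\dots,l_k) \cdot \pi^{\mp *} c \big)
\end{equation}

\begin{proposition}
\label{prop:geom}
The family $x_m^\pm$ is admissible.
\end{proposition}

\begin{proof}
On $\fZ^\pm_{a,b}$ we have $[\CT_b] = [\CT_a] + l_1 + \dots + l_k$. Taking power sums and applying the projection formula gives \eqref{eqn:A}.

For \eqref{eqn:B}, we may assume that $m' \in R_i$ and $m'' \in R_{k-i}$ are monomials. Put $n = a+i$. By base change, the composition in \eqref{eqn:B} is given by the line bundle $m'(\CL_{a+1},\dots,\CL_n) \otimes m''(\CL_{n+1},\dots,\CL_b)$ on the correspondence:
$$
\fZ^\pm_{a,n} \times_{\CM_n} \fZ^\pm_{n,b}
$$
This space is obtained from \eqref{eqn:chain} by replacing the factor $\fZ^\pm_{n-1,n+1}$ with the target of \eqref{eqn:iota}. Hence $\fZ^\pm_{a,b}$ maps to it by a base change of $\iota$. Now \eqref{eqn:excess} gives an exact sequence:
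$$
0 \to q\CL_n\CL_{n+1}^{-1} \otimes \Lambda^{\bullet-1}\CE'^{\vee} \to \Lambda^\bullet \CE^\vee \to \Lambda^\bullet \CE'^{\vee} \to 0
$$
It is compatible with the Koszul differentials, because $\sigma$ lies in $\CE'$. In other words, it is an exact triangle:
$$
\iota_*(q\CL_n\CL_{n+1}^{-1})[1] \to \CO \to \iota_*\CO
$$
and this triangle persists after base change. Tensor it with our line bundle and with the pull-back of a vector bundle $c$, and push forward. The middle term gives the composition applied to $c$. The outer terms add up to \eqref{eqn:x} for $m = m' \diamond m''$.
\end{proof}

\section{The Shuffle Algebra}
\label{sec:shuf}

\subsection{}
Let $\Sym$ denote the sum over all permutations of the variables, and put:
$$
\omega(x) = \frac{(x-1)(x-q)}{(x-q_1)(x-q_2)}
$$
The \textbf{shuffle product} of symmetric rational functions in $i$ and $k-i$ variables is:
$$
P * Q = \frac{1}{i!\,(k-i)!} \Sym \left[ P(z_1,\dots,z_i)\, Q(z_{i+1},\dots,z_k) \prod_{a \leq i < b} \omega\left(\frac{z_a}{z_b}\right) \right]
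$$
The \textbf{shuffle algebra} $\CA^+$ is spanned by the functions:
$$
f(z_1,\dots,z_k) \prod_{i \neq j} \frac{z_i - z_j}{(z_i - q_1z_j)(z_i - q_2z_j)}
$$
where $f \in R_k$ is symmetric, and vanishes whenever three of the variables form a \textbf{wheel} $(z,q_1z,qz)$ or $(z,q_2z,qz)$. It contains the functions $X_m$ of \eqref{eqn:X}.\footnote{This is \cite[Proposition 6.2]{N2}. Indeed, $f$ is the symmetrization of:
$$
m \cdot z_1 \cdots z_{k-1} \prod_{i+1<j} (z_i - qz_j) \prod_{i<j} \frac{(z_j - q_1z_i)(z_j - q_2z_i)}{z_j - z_i}
$$
and so it is a Laurent polynomial. If $(z_a,z_b,z_c)$ is a wheel, the second product vanishes unless $c<b<a$, and in that case the first one does.}

\subsection{}
\label{sub:action}
The theorem refers to the action on $K$ of the double of $\CA^+$ (\cite{FT}, \cite{SV}; see \cite{N2} for the identification of their algebras with this double). Let $\e = 1$ for the sign $+$ and $\e = 0$ for the sign $-$. In the normalization of \cite{N1}, the action attaches to $P \in \CA^+$ two operators $P^\pm \in \End(K)$, linear in $P$. All that we will use about them is:
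\begin{gather}
(P*Q)^+ = P^+ \circ Q^+, \qquad (P*Q)^- = Q^- \circ P^- \label{eqn:act1} \\
[p_j^\pm, P^\pm] = \left( P \cdot (z_1^{\pm j} + \dots + z_k^{\pm j}) \right)^\pm \qquad (j \geq 1) \label{eqn:act2} \\
(z_1^{j+r\e})^\pm = x^\pm_{z_1^j} \qquad (j \in \BZ) \label{eqn:act3}
\end{gather}
The first two lines are among the defining relations of the double. The third says that the generators act by simple correspondences, which is how the action is defined in \cite{FT} and \cite{SV}. In \cite{N1} the generators are specified by a residue formula instead, and we check in Subsection \ref{sub:norm} that it gives \eqref{eqn:act3}.

\begin{theorem}[Negu\c{t} \cite{N1}]
\label{thm:main}
For every $k \geq 1$, every $m \in R_k$ and either sign:
$$
x_m^\pm = X^\pm_{\overline{m}} \ \text{ in } \End(K), \qquad \text{where } \ \overline{m} = m(z_k,\dots,z_1) \cdot (z_1 \cdots z_k)^{r\e}
$$
\end{theorem}

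\begin{proof}
Reversing the variables under the symmetrization in \eqref{eqn:X}, we get:
$$
X_{\overline{m}} = (z_1 \cdots z_k)^{r\e} \cdot \Sym \left[ \frac{m(z_1,\dots,z_k)}{\prod_{i=1}^{k-1} \left(1 - \frac{qz_i}{z_{i+1}}\right)} \prod_{a<b} \omega\left(\frac{z_b}{z_a}\right) \right]
$$
A symmetric factor of $m$ can be taken out of $\Sym$, so \eqref{eqn:act2} shows that the family $X^\pm_{\overline{m}}$ satisfies \eqref{eqn:A}. If $m = m' \diamond m''$, then the $i$-th factor of the denominator cancels, and what remains is the shuffle product $X_{\overline{m''}} * X_{\overline{m'}}$. So \eqref{eqn:act1} shows that the family satisfies \eqref{eqn:B}, and it is therefore admissible.

The family $x_m^\pm$ is admissible by Proposition \ref{prop:geom}, and the two agree on $R_1$ by \eqref{eqn:act3}. By Proposition \ref{prop:rigid}, they are equal.
\end{proof}

\subsection{}
\label{sub:norm}
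This subsection serves only to match \eqref{eqn:act3} with the conventions of \cite{N1}. Write $\Lambda(\CU,u) = \sum_i (-u)^i [\Lambda^i \CU^\vee]$, and let $\oint F(u)$ be the sum of the residues of $F(u)\,du/u$ at $0$ and $\infty$. Put:
$$
\theta_n^+(u) = \frac{\Lambda(\CV_n,qu)}{\Lambda(\CT_n,u)}, \qquad \theta_n^-(u) = \frac{\Lambda(\CT_n^\vee,q/u)}{\Lambda(\CV_n^\vee,1/u)}
$$
The operator $(z_1^{j+r\e})^\pm$ of \cite{N1} is given by:
\begin{equation}
\label{eqn:residue}
\prod_s \Lambda(\CT_n,s) \ \mapsto \ \pm \prod_s \Lambda(\CT_{n \pm 1},s) \oint u^j\, \theta^\pm_{n \pm 1}(u) \prod_s \left(1 - \frac{s}{u}\right)^{\mp 1}
\end{equation}
where $s$ runs over any finite set of formal variables, in which we expand first. This determines the operator: the coefficients of the products on the left span a subalgebra of $K_n$ which separates the fixed points (see Subsection \ref{sub:fixed}), and so they span $K_n$.

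On a simple correspondence with tautological line $l$, we have $\Lambda(\CT_n,s) = \Lambda(\CT_{n \pm 1},s)(1-s/l)^{\mp 1}$. So $x^\pm_{z_1^j}$ is also given by \eqref{eqn:residue}, provided that:
\begin{equation}
\label{eqn:one}
\pi^\pm_*(l^j) = \pm \oint u^j\, \theta^\pm_{n \pm 1}(u) \qquad \text{for all } j \in \BZ
\end{equation}
By the cohomology of projective space, $l^j$ pushes forward to $\oint u^j/\Lambda(\CT,u)$ from the bundle of lines in $\CT$. Dually, it pushes forward to $-\oint u^j/\Lambda(\CV^\vee,1/u)$ from the bundle of quotient lines of $\CV$. The Koszul complexes of Lemma \ref{lem:simple} have classes $\Lambda(\CV,ql)$ and $\Lambda(\CT^\vee,q/l)$, which supply the numerators of $\theta^\pm$. This proves \eqref{eqn:one}.

\section{Fixed Points}
\label{sec:fixed}

\subsection{}
\label{sub:fixed}
The $T$-fixed points of $\CM_n$ are the direct sums of monomial ideals \cite[Section 2]{NY}. They correspond to $r$-tuples $\lambda$ of Young diagrams with $n$ boxes in all. The box in position $(a,b) \in \BZ_{\geq 0}^2$ of the $i$-th diagram has \textbf{weight}:
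$$
\chi(\square) = q_1^a q_2^b t_i^{-1}
$$
and the fiber of $\CT_n$ at $\lambda$ has character $\sum_{\square \in \lambda} \chi(\square)$. Note that a box is determined by its weight.

By the localization theorem \cite{T}, restriction identifies $K_n$ with the algebra of $\BF$-valued functions on the fixed points. The classes of the fixed points thus form a basis of $K$, in which $p_j^\pm$ is diagonal with eigenvalues $\pm \sum_{\square \in \lambda} \chi(\square)^{\pm j}$. To treat both signs together, we write $y[\lambda,\mu]$ for the matrix coefficient $\langle \mu | y | \lambda \rangle$ if the sign is $+$, and for $\langle \lambda | y | \mu \rangle$ if the sign is $-$.

\subsection{}
\label{sub:proof}
We can now prove rigidity.

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Let $y$ and $y'$ be the two families. Let $k \geq 2$, and assume by induction that they agree on $R_1,\dots,R_{k-1}$. Fix $\lambda$ and $\mu$, and consider the linear function:
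$$
\varphi : R_k \to \BF, \qquad \varphi(m) = (y_m - y'_m)[\lambda,\mu]
$$
Let $I \subset R_k$ be the ideal generated by the elements:
\begin{align}
& 1 - \frac{qz_i}{z_{i+1}} && (0<i<k) \label{eqn:gen1} \\
& z_1^{\pm j} + \dots + z_k^{\pm j} + \sum_{\square \in \lambda} \chi(\square)^{\pm j} - \sum_{\square \in \mu} \chi(\square)^{\pm j} && (j \geq 1) \label{eqn:gen2}
\end{align}
The product of \eqref{eqn:gen1} with any monomial has the form $m' \diamond m''$, so $\varphi$ kills it by \eqref{eqn:B} and the induction hypothesis. By \eqref{eqn:A}, $\varphi$ also kills every multiple of \eqref{eqn:gen2}. Thus $\varphi(I) = 0$, and it suffices to show that $I = R_k$.

If not, $I$ lies in a maximal ideal. Let $w_1,\dots,w_k$ be the images of $z_1,\dots,z_k$ in the residue field, which is an extension of $\BF$. In characteristic zero, a finite multiset of non-zero elements is determined by its power sums. So \eqref{eqn:gen2} says that $\lambda \subset \mu$, and that $w_1,\dots,w_k$ are the weights of the boxes of $\mu \setminus \lambda$. By \eqref{eqn:gen1}, these weights are:
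$$
w_1, \ qw_1, \ \dots, \ q^{k-1}w_1
$$
As $k \geq 2$, one of the skew diagrams in $\mu \setminus \lambda$ contains the boxes $(a,b)$ and $(a+1,b+1)$ of weights $w_1$ and $qw_1$. The box $(a+1,b)$ lies in $\mu$ because $(a+1,b+1)$ does, and it lies outside $\lambda$ because $(a,b)$ does. But its weight $q_1w_1$ is not on the list, a contradiction.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\begin{remark}
Rigidity also gives, with no residue computation, a factorized form of the sum over standard Young tableaux in \cite[Section 5]{N1}. Let $e^\pm$ be the flag operator attached to $1 \in R_1$. Then:
$$
x_m^\pm[\lambda,\mu] = \sum_{\lambda = \nu_0 \subset \dots \subset \nu_k = \mu} \frac{m(\chi_1,\dots,\chi_k)}{\prod_{i=1}^{k-1} \left(1 - \frac{q\chi_i}{\chi_{i+1}}\right)} \prod_{i=1}^k e^\pm[\nu_{i-1},\nu_i]
$$
where each $\nu_i \setminus \nu_{i-1}$ is a single box, of weight $\chi_i$. Indeed, the denominators are non-zero by the last step of the proof above. The right-hand side satisfies \eqref{eqn:A} term by term, and it satisfies \eqref{eqn:B} by cutting each chain at $\nu_i$. So it is enough to check the case $k=1$. There the formula follows from \eqref{eqn:A}, since the elements \eqref{eqn:gen2} generate the ideal $(z_1 - \chi_1)$ if $\mu$ is obtained from $\lambda$ by adding one box, and the unit ideal otherwise.
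\end{remark}

\end{document}
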